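\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\proof}{\noindent\textsc{Proof}\ }
\newcommand{\qed}{\quad$\Box$\medskip}
\newcommand{\rk}[1]{\| #1 \|}
\newcommand{\er}[1]{| #1 |}
\newcommand{\mk}[2]{\langle #1 \rangle_{#2}}
\newcommand{\ret}{\lhd}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\parity}{\mathrm{par}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\make}{\mathsf{make}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\sel}{\mathsf{sel}}

\begin{document}

\title{Recursive Types and Definability in System F}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sp{\l}awski and Urzyczyn conjectured in 1999 that recursors for positive
recursive types cannot be defined in System~F. We prove this, even up to
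$\beta\eta$-conversion. Each type is given an ordinal rank below
$\omega^{\omega}$, and a decomposition argument shows that a retract of a type
never has larger rank. We also find the exact boundary: a data type given by
constructors has a recursor in System~F if and only if it is strictly positive.
In particular, G\"odel's System~T embeds in System~F with its reduction rules.
\end{abstract}

\section{Introduction}

Inductive data types can be encoded in System~F together with their iterators
\cite{BB85}. Primitive recursion is more troublesome. For the Church numerals,
the equation $\mathsf{pred}(\mathsf{succ}\,x)=x$ holds at each numeral but fails
when $x$ is a variable \cite{GLT89}, and Parigot showed that these numerals have
no constant-time predecessor \cite{Par90}. This is one reason for adding
recursive types to the calculus as primitives \cite{Men91}. The question is
whether a better encoding could make the addition unnecessary.

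Sp{\l}awski and Urzyczyn \cite{SU99} sorted the extensions of System~F by
positive recursive types into two classes, those with \emph{iterators} and those
with \emph{recursors}. The first are definable in System~F. The second are
$\beta\eta$-equivalent to a calculus $\lambda 2U$ in which each type
$\mu=\mu\alpha.\sigma(\alpha)$ comes with a retraction
\[
\mathsf{Fold}:\sigma(\mu)\to\mu,\qquad \mathsf{Unfold}:\mu\to\sigma(\mu),\qquad
\mathsf{Unfold}(\mathsf{Fold}\,x)=x .
\]
They conjectured that recursors are not definable in System~F. They proved that
$\lambda 2U$ is not definable by $\beta$-reduction alone, because a
$\beta$-retract of a type is never deeper than that type. This does not settle
the conjecture, since $\eta$ is used in obtaining $\mathsf{Unfold}$ from a
recursor. To our knowledge it has remained open. Retracts up to $\beta\eta$ are
delicate even for simple types \cite{LPS92,Sti13}. The known non-derivability
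results for induction and coinduction \cite{Geu01,Geu26}, and the refined
encodings of \cite{AFS18}, address a different matter, namely proof principles
for encoded types.

We prove the conjecture and determine its scope. Here ``definable'' means that
the recursive type and its operators are replaced by a type and terms of
System~F, the rest of the language being unchanged. Up to $\beta\eta$-conversion:
\begin{itemize}
\item There is a type $\mu$ having $\sigma(\mu)$ as a retract if and only if
$\alpha$ is strictly positive in $\sigma$ (Theorems~\ref{nondef}
and~\ref{def}). So neither $\lambda 2U$ nor the systems with recursors are
definable.
\item A data type given by constructors has a recursor if and only if all its
constructor arguments are strictly positive (Theorem~\ref{rec}). So the natural
numbers, which motivated the question, \emph{do} have one.
\end{itemize}

Our method comes from Abramsky's axiomatic treatment of definability
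\cite{Abr00}, which abstracts the proof in \cite{AJM00}. There the head
occurrence of a variable is separated from all its other occurrences, a morphism
is decomposed into this head and its arguments, and a norm controls the
induction. We apply this scheme to an identity $A\to B\to A$, and record at each
stage which parts of $B$ the head occurrence has to cross. Because of
impredicative instantiation, the norm must be an ordinal. The recording is done
with markers of the kind used for syntactic type abstraction \cite{GMZ00},
higher-order contracts \cite{FF02} and run-time sealing \cite{MA08}. The plan of
comparing $A$ and $B$ by a measure on types is that of \cite{SU99}. The rank, the
parity argument and the encoding of Section~7 appear to be new.

\section{Preliminaries}

\subsection{Retracts}

We work in Church-style System~F, with the $\beta$ and $\eta$ rules for both
kinds of abstraction. We write $=$ for conversion and $\red$ for reduction. On
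well-typed terms, reduction preserves types and is strongly normalizing and
confluent \cite{GLT89,Geu92}.

A type $A$ is a \emph{retract} of $B$, written $A\ret B$, if there are terms
$s:A\to B$ and $p:B\to A$ with $p(s\,x)=x$ for a fresh variable $x$. We allow $s$
and $p$ to have free variables. This strengthens the negative results, and the
positive ones will not need it.

A \emph{telescope} $\Delta$ is a list of type variables and typed term variables.
We write $\Delta\to T$, $\lambda\Delta.M$ and $M\Delta$ for the corresponding
iterated type formation, abstraction and application. Every type $\sigma$ has the
form $\Delta\to Y$ with $Y$ a variable. We call $\alpha$ \emph{strictly positive}
in $\sigma$ if it is not free in $\Delta$.

\subsection{Recursors}

A \emph{signature} consists of types $\sigma_1(\alpha),\dots,\sigma_k(\alpha)$ in
each of which $\alpha$ occurs, and only positively; a partition of
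$\{1,\dots,k\}$ into possibly empty sets $J_1,\dots,J_h$; and lists
$\vec P_1,\dots,\vec P_h$ of types not containing $\alpha$. Write
$\vec\sigma_i$ for the list $(\sigma_j)_{j\in J_i}$.

A \emph{recursor} for the signature consists of a type $\mu$, constructors
$c_i:\vec P_i\to\vec\sigma_i(\mu)\to\mu$, and, for each type $C$ and all terms
$f_i:\vec P_i\to\vec\sigma_i(\mu)\to\vec\sigma_i(C)\to C$, a term $\Rec(n):C$
depending on $n:\mu$, such that
\begin{equation}\label{receq}
\Rec(c_i\,\vec a\,\vec x)\;=\;f_i\,\vec a\,\vec x\,(\sigma_j[\Rec]\,x_j)_{j\in J_i}
\end{equation}
for \emph{variables} $\vec a,\vec x$. Here $\sigma_j[-]$ is the usual functorial
action. If $\sigma_j=\Delta_j\to\alpha$ is strictly positive, then
$\sigma_j[\Rec]\,x$ is $\lambda\Delta_j.\Rec(x\Delta_j)$.

\subsection{Types as trees}

By the isomorphism $T\to\forall X.U\cong\forall X.(T\to U)$, every type is
isomorphic to a \emph{prenex} type
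\[ N=\forall\vec X.\,N_1\to\cdots\to N_n\to N_0 , \]
where $N_0$ is a variable and $N_1,\dots,N_n$ are prenex. Fix a prenex type, with
all bound variables distinct, and call its free variables \emph{constants}. Its
tree has three kinds of \emph{items}.
\begin{itemize}
\item The \emph{nodes} are the type itself and, recursively, the arguments
$N_1,\dots,N_n$ of a node.
\item The \emph{leaf} of a node $N$ is the occurrence $N_0$. The \emph{members}
of $N$ are $N_0,\dots,N_n$.
\item Consider the members of $N$ in which some variable of $\vec X$ is free, and
join two of them if they share such a variable. The connected components are the
\emph{groups} of $N$. A group \emph{binds} the variables of $\vec X$ that occur
in its members. The other free variables of its members are \emph{free} in the
group.
\end{itemize}
The children of a node are its groups, and those of its members that lie in no
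group. The children of a group are its members. An item is \emph{open} if it has
a free variable which is not a constant, and \emph{closed} otherwise. Directly
from the definitions:
\begin{quote}
$(\ast)$ If a non-constant variable is free in an item, then either it is free in
the parent, or the parent is the group that binds it.
\end{quote}
In particular, the children of a closed node are closed.

\subsection{Rank}

The \emph{depth} of a group is defined by
\[ d(G)=1+\max\{\,d(G')\mid \text{some variable bound by $G$ is free in the group $G'$}\,\}, \]
where $\max\emptyset=0$. The \emph{rank} $\rk I$ of an item is an ordinal. Let
$m(I)$ be the largest rank of a child of $I$, or $0$ if $I$ is a leaf, and put
\[
\rk I=\begin{cases}
m(I)+1 & \text{if $I$ is a closed node,}\\
m(I)+\omega^{d(I)} & \text{if $I$ is a closed group,}\\
m(I) & \text{otherwise.}
\end{cases}
\]
The rank of a type is that of the root of its prenex form. Ranks do not increase
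going down the tree, and the rank of a closed group is a limit ordinal. We shall
use the following fact. If $\xi<\gamma+\omega^{D}$, then
\begin{equation}\label{ord}
\xi+\omega^{D}\le\gamma+\omega^{D},\qquad\text{and}\qquad
\xi+\omega^{d}<\gamma+\omega^{D}\ \text{ for } d<D .
\end{equation}
This is clear if $\xi\le\gamma$. Otherwise $\xi=\gamma+\delta$ with
$\delta<\omega^D$, and it follows because $\omega^D$ is additively
indecomposable.

\paragraph{Examples}
Let $o$ be a constant. The type $\forall X.(\forall Y.(Y\to X)\to o)\to o$ has a
group of depth $2$, and rank $\omega^2+1$.

Write $\neg\neg T=(T\to o)\to o$, and
$\neg\neg f=\lambda y\,k.\,y(\lambda a.k(fa))$ for a term $f$. Let $F_0=o$ and
$F_{j+1}=\neg\neg F_j$, so that $\rk{F_j}=2j+1$. All these types are retracts of
the single type
\[ W=(\forall Z.\,Z\to(Z\to\neg\neg Z)\to o)\to o, \]
of rank $\omega+2$. To see this, define $\iota_j:F_j\to F_{j+1}$ by
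$\iota_0=\lambda b\,k.\,b$ and $\iota_{j+1}=\neg\neg\iota_j$. Given
$g:Z\to\neg\neg Z$ and a variable $u:o$, define $\delta_j:Z\to F_j$ by
$\delta_0=\lambda t.\,g\,t\,(\lambda t'.u)$ and
$\delta_{j+1}=(\neg\neg\delta_j)\circ g$. For $n\geq 1$ put
\[ s\,x=\lambda c.\,c\,F_n\,x\,\iota_n,\qquad
p\,y=\lambda k.\,y\,(\Lambda Z.\lambda t\,g.\,\delta_n\,t\,k). \]
When $g=\iota_n$, induction on $j\le n$ gives
$\delta_j\circ\iota_{n-1}\circ\cdots\circ\iota_j=\mathsf{id}$. So $p(s\,x)=x$.
Thus no measure with values in $\mathbb N$ can be monotone for $\ret$ and also
strictly increased by $\neg\neg$.

\section{Marked Terms}

Until Theorem~\ref{mono} we fix prenex types $A$, $B$ and terms $s$, $p$
witnessing $A\ret B$. The type variables free in any of these count as constants.
We view $s$ and $p$ as two \emph{parties}, $0$ and $1$, which communicate through
$B$. A party that instantiates a quantifier of $B$ knows the type it has chosen,
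while the other party sees only a name for it.

\paragraph{Names}
A \emph{name} $H$ is a new type variable which is never bound. It has an
\emph{owner}, one of the parties, and a \emph{definition}, a type containing only
older names. For a type $L$ and a party $\pi$, let $L^{\pi}$ be the result of
replacing the names owned by $\pi$ by their definitions. Let $\er L$ be the result
of replacing all names by their definitions, repeatedly, until none remain. Then
$\er{L^\pi}=\er L$. An \emph{atom} is a type variable, possibly a name.

\paragraph{Instances}
An \emph{instance} is a copy of an item of $B$ in which the free non-constant
variables are replaced by names. It inherits the kind, depth and rank of the item,
and is open just when it has a free name. A node or leaf instance $b$ is a copy of
a type $L_b$, and is assigned a \emph{side}, one of the parties.

The instances form a growing tree. Initially there is only the root, with type $B$
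and side $0$. To \emph{open} a node instance $b$, with
$L_b=\forall\vec Z.\,L_1\to\cdots\to L_q\to L_0$, we choose fresh names $\vec H$.
We then attach below $b$ new instances of its groups and of its members
$b_0,\dots,b_q$, arranged as in the tree of $B$, with $\vec H$ in place of
$\vec Z$. The leaf $b_0$ has the same side as $b$, and $b_1,\dots,b_q$ have the
other side. One instance may be opened many times. Property $(\ast)$ holds in the
tree of instances, for names.

\paragraph{Terms}
Each free term variable belongs to one party. The \emph{marked terms} of a party
are formed from its variables by the rules of System~F and one further rule.
\begin{quote}
Let $b$ be a node or leaf instance of side $\pi$, and $M$ a term of party $\pi$
with type $L_b^{\pi}$. Then the \emph{marker} $\mk Mb$ is a term of party $1-\pi$
with type $L_b^{1-\pi}$.
\end{quote}
No term or type variable of $M$ may be bound outside the marker. We call these
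types \emph{local}. The \emph{erasure} $\er M$ is obtained by deleting markers and
applying $\er{-}$ to types. It is a well-typed term of System~F.

The \emph{spine} of a term is the path from the root through function positions of
applications and through leaf markers. It ends at the \emph{head}, which is a
variable, an abstraction or a node marker. The following steps are performed on
the spine only.

\paragraph{(R1)} \textbf{(Beta)}.
$(\lambda v.M)P\longrightarrow M[P/v]$ and
$(\Lambda X.M)\tau\longrightarrow M[\tau/X]$.

\paragraph{(R2)} \textbf{(Opening)}. For a node instance $b$ as above,
\[ \mk Mb\,\vec\tau\,P_1\cdots P_q\;\longrightarrow\;
\mk{\,M\,\vec H\,\mk{P_1}{b_1}\cdots\mk{P_q}{b_q}\,}{b_0}. \]
The step opens $b$. The names $\vec H$ are owned by the party opposite to the side
of $b$, and have definitions $\vec\tau$. The rule also applies when $\vec Z$ is
empty and $q=0$.

\paragraph{(R3)} \textbf{(Cancellation)}.
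$\mk{\mk Mb}{b'}\longrightarrow M$, if $b$ and $b'$ are leaf instances and
$L_b=L_{b'}$ is a name.

\begin{lemma}\label{steps}
The steps preserve local types. They never alter the content of a node marker, and
they preserve the property that all leaf markers lie on the spine. Every sequence
of steps is finite.
\end{lemma}

\proof There are no binders on the spine, so the arguments of a redex contain no
variable bound outside them. Substitution does not enter markers. Hence (R1) is
typed as usual. In (R2), let $b$ have side $\pi$. By the choice of definitions,
$P_l$ has type $L_{b_l}^{1-\pi}$ and the redex has type $L_{b_0}^{1-\pi}$. The term
$M\vec H$ takes arguments of types $L_{b_l}^{\pi}$ and returns $L_{b_0}^{\pi}$, as
required. In (R3), both $M$ and the redex have type $L_b^{\pi}$, where $\pi$ is the
side of $b$. The claims about markers follow by inspection.

Step (R1) erases to a $\beta$-step, while (R2) and (R3) leave the erasure
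unchanged. So (R1) occurs finitely often. Extend the spine through node markers as
well. On this path, (R2) lowers the number of node markers, while (R3) preserves it
and lowers the number of leaf markers. \qed

\section{Decomposition}

We first separate the occurrence of a variable that matters from all the others.
Suppose that the free variable $v$ occurs exactly once in the normal form of a term
$T$ of System~F. Replace the occurrences of $v$ in $T$ by distinct fresh variables
of the same type. Identifying free variables commutes with normalization, so exactly
one of the new variables survives in the normal form. The corresponding occurrence
of $v$ is called \emph{principal}. If $T$ reduces to $T'$, the principal occurrence
in $T'$ is a residual of the one in $T$. For marked terms we use the erasure.

Let $N=\forall\vec X.\,N_1\to\cdots\to N_n\to N_0$ be a node of $A$. A \emph{wire of
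type $N$} is a marked term $M$ without leaf markers, together with a variable $z$,
such that:
\begin{itemize}
\item $\er M=z$;
\item the local types of $M$ and of $z$ are each obtained from $N$ by replacing
its free variables by atoms that erase to those variables.
\end{itemize}
Its \emph{route} is the collection of markers in $M$ that enclose the principal
occurrence of $z$.

The \emph{initial wire} is $(p\,\mk{s\,x}{\mathrm{root}},\,x)$, of type $A$. Here we
first rename the free term variables of $s$ apart from those of $p$, which does not
affect the normal form.

To \emph{run} a wire, form the term
\[ w_0\,(M\,\vec X\,w_1\cdots w_n) \]
and apply steps to the argument of $w_0$ for as long as possible. The $w_i$ are
fresh variables of the party of $M$, with the required local types, and the result
type of $w_0$ is a new constant. We say that the variables $\vec X$ are
\emph{introduced} at the start of the run; they have not occurred free before. The
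erasure of each term in the run has normal form $w_0(z\,\vec X\,w_1\cdots w_n)$. So
each of $z,w_0,\dots,w_n$ always has a principal occurrence.

\begin{theorem}[Decomposition]\label{decomp}
The run ends in a term
\[ w_0\,\mk{\cdots\mk{z\,\vec\tau\,M_1\cdots M_n}{\ell_1}\cdots}{\ell_r}, \]
where $r\ge 0$, the $\ell_j$ are leaf instances, $\er{\vec\tau}=\vec X$, and
$(M_i,w_i)$ is a wire of type $N_i$ for $1\le i\le n$.
\end{theorem}

\proof The run ends by Lemma~\ref{steps}. We claim that, in the final argument of
$w_0$, every subterm $U$ on the spine whose local type is not an atom is immediately
applied to something.

Suppose not. The erased type of $U$ is not a variable, whereas that of the whole
argument is. So $U$ is surrounded by a non-empty string of leaf markers, and the
result is then applied. All these markers have the erased type of $U$, so their
types are names and not constants. A marker with type $H$ either \emph{seals},
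changing the local type from the definition of $H$ to $H$, or \emph{unseals}, doing
the reverse. The local types at both ends of the string are not atoms. So the
innermost marker seals and the outermost unseals. Hence some sealing marker lies
directly inside an unsealing one. The local type between them is the name of both,
so (R3) applies, a contradiction.

By the claim, the head is not an abstraction, or (R1) would apply. Nor is it a node
marker, since this would receive all its arguments and (R2) would apply. So the head
is a variable, and comparison with the normal form shows that it is $z$. By the
claim again, $z$ receives $\vec\tau,M_1,\dots,M_n$ with no intervening marker.
Comparison with the normal form shows that there are no further arguments, that
$\er{\vec\tau}=\vec X$, and that $\er{M_i}=w_i$. In particular the types $\vec\tau$
are atoms, so $M_i$ has a local type of the required form. It contains no leaf
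marker, by Lemma~\ref{steps}. \qed

Let $\rho_i$ be the route of $(M_i,w_i)$ for $i\ge1$, and let $\rho_0$ consist of
the leaf markers $\ell_1,\dots,\ell_r$. Thus $\rho_i$ consists of the markers that
lie between the principal occurrences of $z$ and $w_i$ at the end of the run.

We can now go on to run any of the wires $(M_i,w_i)$. Words such as ``before'' and
``after'' refer to a sequence of runs along one branch of $A$. Different branches
are treated separately.

The next two lemmas use \emph{priming}. For a type variable $X$, to prime a part of
an erased term is to replace $X$ in that part by a fresh $X'$, and each free variable
$v:T$ by a fresh $v':T[X'/X]$. Suppose that the result is well typed. Removing
primes commutes with normalization. So the normal form is the old one with some
primes added, and a variable occurring once in it is primed exactly when its
principal occurrence was.

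\begin{lemma}\label{route}
The instance labelling a marker of $\rho_i$ was created during the run, and its
erased type contains every free variable of $N_i$.
\end{lemma}

\proof The markers of $\rho_0$ are leaf markers, which $M$ does not contain, and
their erased type is $N_0$. Let $i\geq1$. A marker of $\rho_i$ contains the fresh
variable $w_i$, so it is new by Lemma~\ref{steps}. Suppose that $X$ is free in $N_i$
but not in the erased type of the marker. Prime the content of the marker in
$\er{M_i}$. We obtain a term of type $N_i$ with normal form $w_i'$. But $w_i'$ has
type $N_i[X'/X]\neq N_i$. \qed

Say that a non-constant variable $X$ \emph{links} two of $z,w_0,\dots,w_n$ if it is
free in the erased types of both. A step (R2) divides the term into \emph{regions}:
the content $M$ of the marker is region $*$, the argument $P_l$ is region $l$, and
everything outside the redex is region $0$. Thus each new child $g$ of $b$, whether
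a group or a single member, has a set of regions.

\begin{lemma}[Separation]\label{sep}
Let $X$ link $u$ and $v$. Suppose that, at a step \emph{(R2)} of the run, exactly one
of their principal occurrences lies in the regions of a child $g$. Then $X$ is free
in the erasure of some name that is free in $g$.
\end{lemma}

\proof Suppose not. In the erasure of the term before the step, prime the regions of
$g$, and also those of the types $\vec\tau$ that instantiate variables bound by $g$.
These variables occur in no member outside $g$. Apart from them, the erased types of
the members of $g$ involve only variables other than $X$. So the result is well
typed.

Its normal form is $w_0(z\,\vec X\,w_1\cdots w_n)$ with some primes added, and
exactly one of $u,v$ is primed. Consider any $w_i$ whose type contains $X$. If $X$ is
free in $N$, typing forces $w_i$ to be primed exactly when $z$ is. If $X$ is among
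$\vec X$, then $X$ is not free in the type of $z$, and typing forces $w_i$ to be
primed exactly when the type argument $X$ is. In either case both or neither of $u,v$
are primed, a contradiction. \qed

\section{Parity}

A single marker need not stay on a route, since (R3) may remove it. We therefore
count markers modulo $2$, in suitable sets of instances. A set is \emph{odd} on a
route if it labels an odd number of the markers of the route.

The \emph{cone} of a closed instance $c$ is the set of instances at or below $c$.

Let $t$ be a moment in a sequence of runs. An instance is \emph{$t$-open} if it has a
free name created after $t$. Its \emph{$t$-top} is then its nearest ancestor that is
not $t$-open. By $(\ast)$, the $t$-top is a group instance created after $t$. A
\emph{$t$-class} is the set of all $t$-open instances with a given $t$-top. For the
initial moment $0$, ``$0$-open'' means open, and the $0$-top is the nearest closed
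ancestor. If $X$ is introduced at $t$, it does not occur in the erasure of any older
name. So an instance is $t$-open whenever the erasure of one of its free names
contains $X$.

\begin{lemma}\label{classes}
\begin{enumerate}
\item Two instances sharing a free name created after $t$ lie in the same $t$-class.
\item If $t\le t'$, each $t'$-class is contained in a $t$-class. Its top either
belongs to that $t$-class or is the top of it.
\item If a group instance $G$ belongs to the $t$-class with top $S$, then
$d(G)<d(S)$.
\item Each $t$-class is contained in, or disjoint from, each cone.
\end{enumerate}
\end{lemma}

\proof (1) By $(\ast)$, both are joined through $t$-open instances to the group
instance that binds the name.

(2) A $t'$-open instance is $t$-open.

(3) Some name created after $t$ is free in $G$. The group instance $G_1$ that binds
it has $d(G_1)>d(G)$. By $(\ast)$, $G_1$ is $S$ or belongs to the class. In the latter
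case, repeat the argument.

(4) A closed instance $c$ is not $t$-open. So a $t$-open instance below $c$ has its
$t$-top at or below $c$. \qed

\begin{lemma}[Parity]\label{par}
Consider a run of a wire of type $N$.
\begin{enumerate}
\item If a closed instance exists at the start, and its cone is odd on the route of
the wire, then the cone is odd on every $\rho_i$.
\item Let $X$ be introduced at $t$, and be free in both $N$ and $N_i$. A $t$-class
that is odd on the route of the wire is odd on $\rho_i$.
\item Let $G$ be a group of $N$, and $t$ the start of the run. For $N_i\in G$, all
markers of $\rho_i$ have $t$-open labels. Each $t$-class has the same parity on all
these routes $\rho_i$.
\end{enumerate}
\end{lemma}

\proof Let $\mathcal S$ be a set of instances, and $u,v$ two of $z,w_0,\dots,w_n$.
Count the markers labelled in $\mathcal S$ that enclose the principal occurrence of
$u$, add the corresponding count for $v$, and let $\parity(u,v)$ be the sum modulo
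$2$. At the start, $\parity(z,w_i)$ is the parity of $\mathcal S$ on the route of the
wire, and $\parity(w_i,w_j)=0$. At the end, $\parity(z,w_i)$ is the parity of
$\mathcal S$ on $\rho_i$. We show that $\parity(u,v)$ is constant during the run in
two cases:
\begin{enumerate}
\item[(a)] $\mathcal S$ is the cone of a closed instance existing at the start;
\item[(b)] $\mathcal S$ is a $t$-class, and a variable introduced at $t$ links $u$
and $v$.
\end{enumerate}

In (R1), substitution does not enter markers. So a residual is enclosed by markers
with the same labels as the original occurrence.

In (R3), the two labels have the same name as their type. By Lemma~\ref{classes}(1)
and (4), both or neither are in $\mathcal S$.

Consider (R2). Put $b_*=b$, and write $[I]$ for $1$ if $I\in\mathcal S$ and $0$
otherwise. For an occurrence in region $e$, the count changes by $[b_e]+[b_0]$ modulo
$2$. So if $u$ and $v$ lie in regions $e$ and $f$, then $\parity(u,v)$ changes by
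$[b_e]+[b_f]$. We may assume $e\ne f$.

In case (a), $b$ and the new instances are all inside or all outside the cone, so
there is no change. In case (b), we show that $b_e$ and $b_f$ lie in the same
$t$-class. If they are members of one new group, then each contains a name bound by
that group, so they are $t$-open and have the same parent. Otherwise, suppose
$e\neq*$, and let $g$ be the child of $b$ that is or contains $b_e$. Region $f$ is not
a region of $g$, so $g$ is $t$-open by Lemma~\ref{sep}. Then $b$ and $b_e$ are
$t$-open as well, and $b_e$ lies in the $t$-class of $b$. The same holds for $b_f$ if
$f\ne*$. This proves the invariance.

Now (1) follows from (a), and (2) from (b). For (3), each $N_i\in G$ contains a
variable introduced at $t$, so the labels on $\rho_i$ are $t$-open by
Lemma~\ref{route}. If $N_i$ and $N_j$ share such a variable, then (b) shows that at
the end
\[ \parity(z,w_i)+\parity(z,w_j)=\parity(w_i,w_j)=0 . \]
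Since $G$ is connected, the result follows. \qed

\section{Non-definability}

We first show that a group of $A$ can only be carried by a group of $B$ which is at
least as deep.

\begin{lemma}\label{depth}
Consider a run, starting at $t$, of a wire of type $N$. Let $G$ be a group of $N$,
and $S$ the top of a $t$-class that is odd on the routes of the members of $G$. Then
$d(G)\le d(S)$.
\end{lemma}

\proof By induction on $d(G)$. The case $d(G)=1$ is trivial. Otherwise some variable
$X$ bound by $G$ is free in a group $G'$ with $d(G')=d(G)-1$. There are then nodes
$N^1,\dots,N^k$, with $k\geq1$, such that $N^1\in G$, each is a member of the one
before, and $G'$ is a group of $N^k$. Choose $N^{k+1}\in G'$ with $X$ free. Then $X$
is free in all of $N^1,\dots,N^{k+1}$.

Run the wires for $N^1,\dots,N^k$ in turn, and let the last run start at $t'$. By
Lemma~\ref{par}(2), the $t$-class of $S$ is odd on the route of $N^{k+1}$. All labels
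on this route are $t'$-open. By Lemma~\ref{classes}(2), some $t'$-class contained in
the $t$-class of $S$ is odd on it. Let $S'$ be its top. Since $S$ was created before
$t'$ and $S'$ after, $S'$ belongs to the $t$-class of $S$. Hence $d(S')<d(S)$.

By Lemma~\ref{par}(3), the $t'$-class of $S'$ is odd on the routes of all members of
$G'$. The induction hypothesis gives $d(G')\le d(S')$, so $d(G)\le d(S)$. \qed

\begin{lemma}\label{main}
Suppose that the cone of a closed instance $c$ is odd on the route of a wire of type
$N$. Then $\rk N\le\rk c$, and the inequality is strict if $c$ is a group instance.
\end{lemma}

\proof By induction on $N$. A wire has no leaf markers, so $c$ is a node or group
instance, and $m(c)<\rk c$. It suffices to show that every child of $N$ has rank less
than $\rk c$. For then $\rk N\le m(N)+1\le\rk c$, and the last inequality is strict
when $\rk c$ is a limit. Run the wire, starting at $t$. By Lemma~\ref{par}(1), the
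cone of $c$ is odd on every $\rho_i$.

\emph{Members and open groups.} We show that $\rk{N_i}<\rk c$ for every $i$. This is
clear for the leaf, whose rank is $0$. Let $i\ge1$. If $c$ is a group instance, it is
the induction hypothesis. Let $c$ be a node instance. By Lemma~\ref{route}, $c$ itself
labels no marker of $\rho_i$. So some child $c'$ of $c$ has an odd cone on $\rho_i$.
This child is closed, and the induction hypothesis gives
$\rk{N_i}\le\rk{c'}\le m(c)<\rk c$. The rank of an open group is that of one of its
members, so open groups are covered too.

\emph{Closed groups.} Let $G$ be a closed group of $N$. By Lemmas~\ref{par}(3)
and~\ref{classes}(4), each cone and each $t$-class has the same parity on the routes
of all members of $G$. ``Odd'' now refers to this common parity.

Choose a closed instance $K$ at or below $c$ whose cone is odd, and such that no
closed instance strictly below $K$ has an odd cone. The cone of $K$ is the disjoint
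union of $\{K\}$, the set of open instances with $0$-top $K$, and the cones of the
highest closed instances strictly below $K$. All labels on the routes are open. So the
second set is odd, and $K$ is a group instance. By Lemma~\ref{classes}(2), this set
contains an odd $t$-class, whose top $S$ is $K$ or lies in the $0$-class of $K$. By
Lemma~\ref{depth}, $d(G)\le d(S)$.

The induction hypothesis, applied with $K$ to the members of $G$, gives
\[ m(G)<\rk K=m(K)+\omega^{d(K)} . \]
If $S\ne K$, then $d(G)<d(K)$ by Lemma~\ref{classes}(3), and (\ref{ord}) yields
\[ \rk G=m(G)+\omega^{d(G)}<\rk K\le\rk c . \]
If $S=K$, then $d(G)\le d(K)$, and (\ref{ord}) yields $\rk G\le\rk K$. In this case
$K$ was created after $t$, so it lies strictly below $c$. Hence
$\rk G\le m(c)<\rk c$. \qed

\begin{theorem}[Monotonicity]\label{mono}
If $A\ret B$, then $\rk A\le\rk B$.
\end{theorem}

\proof Retractions compose, so we may take $A$ and $B$ prenex. The route of the
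initial wire consists of one marker, labelled by the root. Apply Lemma~\ref{main} with
$c$ the root. \qed

\begin{theorem}[Non-definability]\label{nondef}
If $\alpha$ is not strictly positive in $\sigma$, there is no type $\mu$ with
$\sigma(\mu)\ret\mu$. In particular, neither $\lambda 2U$ nor the extensions of
System~F by recursors for all positive types are $\beta\eta$-definable in System~F.
\end{theorem}

\proof Take $\sigma$ and $\mu$ prenex. Then $\alpha$ is the leaf of a node of $\sigma$
other than the root. In the prenex form of $\sigma(\mu)$, this node is merged with the
root of $\mu$, giving a node $N$. The children of the root of $\mu$ become closed
children of $N$, with unchanged ranks. So $m(N)\ge m(\mu)$.

Let $I$ be $N$ if $N$ is closed, and otherwise its nearest closed ancestor, which is a
group. Then $I$ is not the root, and $\rk I>m(N)$. Therefore
\[ \rk{\sigma(\mu)}\ge\rk I+1>m(\mu)+1=\rk\mu , \]
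and Theorem~\ref{mono} applies.

For the last assertion take $\sigma(\alpha)=\neg\neg\alpha$, in which $\alpha$ is
positive. $\mathsf{Fold}$ and $\mathsf{Unfold}$ would give $\sigma(\mu)\ret\mu$
directly. A recursor in the form (\ref{receq}), with one constructor $c$, gives
$\Rec(c\,x)=x$ on taking $C=\sigma(\mu)$ and $f=\lambda x\,y.\,x$. A recursor in the
paired form
\[ \mathsf R\,f\,(c\,x)=f\,\bigl(\sigma[\lambda n.(n,\mathsf R\,f\,n)]\,x\bigr) \]
gives, for $f=\sigma[\mathsf{fst}]$, the equation
$\mathsf R\,f\,(c\,x)=\lambda k.\,x(\lambda a.\,k\,a)=x$. \qed

\section{Definability}

Strictly positive occurrences need not raise the rank, and we now show that they can
be realized. The idea is to let a value answer queries phrased over an abstract type.
To reach a stored component, we add one new query to that type. The value responds to
it by handing over the component. We then reveal the original type, together with a
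retraction, so that the component receives exactly the arguments it would have
received directly.

We use the Church encodings of Booleans and pairs, and only their $\beta$-rules. Fix a
type $R$ and telescopes $\Delta_1,\dots,\Delta_k$, and put
\[
\begin{array}{lcl}
D(V)&=&\forall S.\,(S\to V)\to(V\to S)\to R\\[2pt]
O(V)&=&V\to R\to(\Delta_1\to D(V))\to\cdots\to(\Delta_k\to D(V))\to R\\[2pt]
\mu&=&\forall V.\,V\to O(V)\to R .
\end{array}
\]
Given $e:S\to V$ and $q:V\to S$, we transport $d:D(S)$ to $d^{e,q}:D(V)$, and
$\phi:O(V)$ to $\phi_{e,q}:O(S)$:
\[
\begin{array}{lcl}
d^{e,q}&=&\Lambda U.\lambda e'\,q'.\;d\,U\,(q\circ e')\,(q'\circ e)\\[2pt]
\phi_{e,q}&=&\lambda a\,r\,d_1\cdots d_k.\;\phi\,(e\,a)\,r\,
(\lambda\Delta_1.(d_1\Delta_1)^{e,q})\cdots(\lambda\Delta_k.(d_k\Delta_k)^{e,q}).
\end{array}
\]

\begin{lemma}\label{transport}
If $q\circ e=\mathsf{id}$, then $(\psi_{q,e})_{e,q}=\psi$ for every $\psi:O(S)$.
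\end{lemma}

\proof For $d:D(S)$ we have
$(d^{e,q})^{q,e}=\Lambda U.\lambda e'q'.\,d\,U\,(q\circ e\circ e')\,(q'\circ q\circ e)=d$.
Hence
\[ (\psi_{q,e})_{e,q}\,a\,r\,\vec d=
\psi\,(q(e\,a))\,r\,\bigl(\lambda\Delta_j.((d_j\Delta_j)^{e,q})^{q,e}\bigr)_{j}
=\psi\,a\,r\,\vec d , \]
and we conclude by $\eta$. \qed

\begin{proposition}\label{tuple}
There are closed terms
\[
\begin{array}{lcl}
\make&:&R\to(\Delta_1\to\mu)\to\cdots\to(\Delta_k\to\mu)\to\mu\\
\val&:&\mu\to R\\
\sel_j&:&\mu\to\Delta_j\to\mu\qquad(1\le j\le k)
\end{array}
\]
such that $\val\,(\make\,r\,\vec x)\red r$ and $\sel_j(\make\,r\,\vec x)\red x_j$.
\end{proposition}

\proof Define
\[ \make\,r\,\vec x=\Lambda V.\lambda v\,\phi.\;\phi\,v\,r\,d_1\cdots d_k,
\qquad\text{where}\quad
d_j=\lambda\Delta_j.\Lambda S.\lambda e\,q.\;x_j\,\Delta_j\,S\,(q\,v)\,\phi_{e,q}. \]
Let $\val\,y=y\,U\,u\,(\lambda v\,r\,\vec d.\,r)$, where $U=\forall X.X\to X$ and $u$
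is the polymorphic identity. The first equation is immediate. Next define
\[ \sel_j\,y=\lambda\Delta_j.\Lambda S.\lambda a^{S}\,\psi^{O(S)}.\;
y\;V\;(\mathsf{true},a)\;\psi^{*}, \]
where $V=\mathsf{Bool}\times S$, $e=\lambda a'.(\mathsf{false},a')$, $q=\mathsf{snd}$,
and
\[ \psi^{*}=\lambda v.\;\mathsf{if}\ \mathsf{fst}\,v\
\mathsf{then}\ (\lambda r\,\vec d.\;d_j\,\Delta_j\,S\,e\,q)\
\mathsf{else}\ \psi_{q,e}\,v . \]
Then $q\circ e=\mathsf{id}$ and $\psi^*(e\,a')=\psi_{q,e}(e\,a')$. The term
$(\psi^*)_{e,q}$ applies $\psi^*$ only to arguments of the form $e\,a'$. So
$(\psi^*)_{e,q}=(\psi_{q,e})_{e,q}=\psi$ by Lemma~\ref{transport}. Therefore
\[
\begin{array}{lcl}
\sel_j(\make\,r\,\vec x)\,\Delta_j\,S\,a\,\psi
&=&\psi^*\,(\mathsf{true},a)\,r\,d_1\cdots d_k\\[2pt]
&=&d_j\,\Delta_j\,S\,e\,q\\[2pt]
&=&x_j\,\Delta_j\,S\,(q\,(\mathsf{true},a))\,(\psi^*)_{e,q}\\[2pt]
&=&x_j\,\Delta_j\,S\,a\,\psi .
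\end{array}
\]
The second equation follows by $\eta$. When $r$ and $\vec x$ are variables, the
right-hand sides of both equations are normal, so by confluence the conversions are
reductions. The general case follows by substitution. \qed

\begin{theorem}[Definability]\label{def}
If $\alpha$ is strictly positive in $\sigma$, there is a type $\mu$ with
$\sigma(\mu)\ret\mu$.
\end{theorem}

\proof If $\alpha$ does not occur, take $\mu=\sigma$. Otherwise
$\sigma=\Delta_1\to\alpha$. Apply Proposition~\ref{tuple} with $k=1$ and $R=U$, and
take $s=\make\,u$ and $p=\sel_1$. \qed

\begin{theorem}[Recursors]\label{rec}
A signature has a recursor in System~F if and only if $\alpha$ is strictly positive in
every $\sigma_j$. In that case the equations \emph{(\ref{receq})} can be obtained as
reductions from left to right.
\end{theorem}

\proof Suppose that there is a recursor, and let $j\in J_i$. Take $C=\sigma_j(\mu)$,
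let $f_i$ return its argument $x_j$, and let the other $f$'s be variables. Then
$\Rec(c_i\,\vec a\,\vec x)=x_j$, so $\sigma_j(\mu)\ret\mu$. By Theorem~\ref{nondef},
$\alpha$ is strictly positive in $\sigma_j$.

Conversely, let $\sigma_j=\Delta_j\to\alpha$ for all $j$. Take for $R$ the usual
iterative encoding \cite{BB85},
\[ R=\forall Z.\,(\vec P_1\to\vec\sigma_1(Z)\to Z)\to\cdots\to
(\vec P_h\to\vec\sigma_h(Z)\to Z)\to Z, \]
whose constructors $\kappa_i$ satisfy
$\kappa_i\,\vec a\,\vec y\,Z\,\vec g\red
g_i\,\vec a\,(\lambda\Delta_j.\,y_j\Delta_j Z\vec g)_{j\in J_i}$.
Let $\mu$ be as in Proposition~\ref{tuple}, and define
\[ c_i\,\vec a\,\vec x=\make\,r\,x_1'\cdots x_k',\qquad\text{where}\quad
r=\kappa_i\,\vec a\,(\lambda\Delta_j.\val(x_j\Delta_j))_{j\in J_i}. \]
Here $x_j'=x_j$ for $j\in J_i$, and $x_j'=\lambda\Delta_j.\Lambda V.\lambda v\,\phi.\,r$
otherwise. Thus a value stores both its own iterator and its immediate subvalues. We
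iterate at the type $\mu\to C$. With $j$ ranging over $J_i$, put
\[
\begin{array}{lcl}
g_i&=&\lambda\vec a\,\vec y\,n.\;f_i\,\vec a\,(\sel_j\,n)_j\,
\bigl(\lambda\Delta_j.\;y_j\,\Delta_j\,(\sel_j\,n\,\Delta_j)\bigr)_j\\[2pt]
\Rec(n)&=&\val\,n\,(\mu\to C)\,g_1\cdots g_h\,n .
\end{array}
\]
For $n=c_i\,\vec a\,\vec x$, Proposition~\ref{tuple} gives
\[
\begin{array}{lcl}
\Rec(n)&\red&r\,(\mu\to C)\,\vec g\,n\\[2pt]
&\red&f_i\,\vec a\,(\sel_j\,n)_j\,\bigl(\lambda\Delta_j.\;
\val(x_j\Delta_j)\,(\mu\to C)\,\vec g\,(\sel_j\,n\,\Delta_j)\bigr)_j\\[2pt]
&\red&f_i\,\vec a\,\vec x\,\bigl(\lambda\Delta_j.\Rec(x_j\Delta_j)\bigr)_j ,
\end{array}
\]
as required. \qed

\paragraph{Examples}
For the natural numbers, take $k=1$ with $\Delta_1$ empty, and let $R$ be the type of
Church numerals. We obtain a closed type $\mu$, with $\mathsf{zero}$ and
$\mathsf{succ}$, such that for all terms $a$, $f$, $x$ of the appropriate types
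\[ \Rec(\mathsf{zero})\red a,\qquad
\Rec(\mathsf{succ}\,x)\red f\,x\,\Rec(x),\qquad
\sel_1(\mathsf{succ}\,x)\red x . \]
The number of steps is independent of $x$. So every reduction step of G\"odel's
System~T is simulated by a non-empty $\beta\eta$-reduction in System~F. Lists, finitely
branching trees and Brouwer ordinals are covered in the same way.

It matters that the constructors are given separately. In the encoded sum
$1+\alpha=\forall Z.\,Z\to(\alpha\to Z)\to Z$, the variable $\alpha$ is not strictly
positive. By Theorem~\ref{nondef}, no single constructor of type $1+\mu\to\mu$ has a
left inverse, for any $\mu$.

\paragraph{Scope}
The negative results concern Church-style System~F, and the priming argument relies on
its explicit types. We make no claim about equality of type-erased terms, or about
$\mathrm{F}_\omega$. Also, Theorem~\ref{mono} gives only a necessary condition for
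$A\ret B$; it does not decide that relation.

\begin{thebibliography}{GMZ00}

\bibitem[Abr00]{Abr00}
S.~Abramsky. Axioms for definability and full completeness. In \emph{Proof, Language
and Interaction: Essays in Honour of Robin Milner}. MIT Press, 2000. Posted on arXiv in
2014.

\bibitem[AFS18]{AFS18}
S.~Awodey, J.~Frey and S.~Speight. Impredicative encodings of (higher) inductive types.
In \emph{Proc.\ LICS}, 2018.

\bibitem[AJM00]{AJM00}
S.~Abramsky, R.~Jagadeesan and P.~Malacaria. Full abstraction for PCF.
\emph{Information and Computation} 163, 2000.

\bibitem[BB85]{BB85}
C.~B\"ohm and A.~Berarducci. Automatic synthesis of typed $\Lambda$-programs on term
algebras. \emph{Theoretical Computer Science} 39, 1985.

\bibitem[FF02]{FF02}
R.~B. Findler and M.~Felleisen. Contracts for higher-order functions. In
\emph{Proc.\ ICFP}, 2002.

\bibitem[Geu92]{Geu92}
H.~Geuvers. The Church--Rosser property for $\beta\eta$-reduction in typed
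$\lambda$-calculi. In \emph{Proc.\ LICS}, 1992.

\bibitem[Geu01]{Geu01}
H.~Geuvers. Induction is not derivable in second order dependent type theory. In
\emph{Proc.\ TLCA}, 2001.

\bibitem[Geu26]{Geu26}
H.~Geuvers. Non-derivability results in polymorphic dependent type theory.
arXiv:2603.04014, 2026.

\bibitem[GLT89]{GLT89}
J.-Y. Girard, Y.~Lafont and P.~Taylor. \emph{Proofs and Types}. Cambridge University
Press, 1989.

\bibitem[GMZ00]{GMZ00}
D.~Grossman, G.~Morrisett and S.~Zdancewic. Syntactic type abstraction. \emph{ACM
Transactions on Programming Languages and Systems} 22, 2000.

\bibitem[LPS92]{LPS92}
U.~de'Liguoro, A.~Piperno and R.~Statman. Retracts in simply typed
$\lambda\beta\eta$-calculus. In \emph{Proc.\ LICS}, 1992.

\bibitem[MA08]{MA08}
J.~Matthews and A.~Ahmed. Parametric polymorphism through run-time sealing. In
\emph{Proc.\ ESOP}, 2008.

\bibitem[Men91]{Men91}
N.~P. Mendler. Inductive types and type constraints in the second-order lambda
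calculus. \emph{Annals of Pure and Applied Logic} 51, 1991.

\bibitem[Par90]{Par90}
M.~Parigot. On the representation of data in lambda-calculus. In \emph{Proc.\ CSL '89},
LNCS 440. Springer, 1990.

\bibitem[Sti13]{Sti13}
C.~Stirling. Proof systems for retracts in simply typed lambda calculus. In
\emph{Proc.\ ICALP}, 2013.

\bibitem[SU99]{SU99}
Z.~Sp{\l}awski and P.~Urzyczyn. Type fixpoints: iteration vs.\ recursion. In
\emph{Proc.\ ICFP}, 1999.

\end{thebibliography}
\end{document}
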